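\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TS}{\textsc{Temporal $(s,z)$-Separation}}
\newcommand{\TG}{\boldsymbol{G}}
\newcommand{\TE}{\boldsymbol{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{Temporal Separators: The Limits of Treewidth and the Power of Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\TS{} asks to destroy all time-respecting paths from $s$ to $z$ by deleting at most $k$ vertices of a temporal graph with $\tau$ time steps. Fluschnik, Molter, Niedermeier, Renken, and Zschoche solved it in $(\tau+2)^{w}\cdot\mathrm{poly}$ time when the underlying graph has treewidth $w$, and asked whether it is fixed-parameter tractable for $w$ or for $k+w$. We show that it is \Wone-hard for $k$ plus pathwidth, even on planar underlying graphs. Assuming the Strong Exponential Time Hypothesis, we determine the optimal base for every fixed $\tau\ge2$ and, up to an additive constant, the optimal exponent for every fixed $w$. On the positive side, for every fixed $\tau$ we obtain a polynomial-time algorithm for planar underlying graphs of arbitrary treewidth. This settles a question of Zschoche et al. We also show that the planar case is \Wone-hard for $\tau$.

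\medskip\noindent\emph{Keywords:} Temporal Paths, Treewidth, Planar Graphs, Parameterized Complexity, Fine-Grained Lower Bounds, Dynamic Programming
\end{abstract}

\section{Introduction}

When the links of a network are available only at certain times, a route is usable only if it takes its links in chronological order. This makes it much harder to decide how many vertex failures a connection can survive. A \emph{temporal graph} $\TG=(V,\TE,\tau)$ has a vertex set $V$ and a set $\TE\subseteq\binom V2\times\{1,\dots,\tau\}$ of \emph{time-edges}. A \emph{temporal path} is a path of time-edges with non-decreasing labels. A set $S\subseteq V\setminus\{s,z\}$ that meets every temporal path from $s$ to $z$ is a \emph{temporal $(s,z)$-separator}.

\begin{center}
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\multicolumn{2}{@{}l}{\TS}\\
\textbf{Input:}& A temporal graph $\TG=(V,\TE,\tau)$, distinct vertices $s,z\in V$, and $k\in\mathbb N$.\\
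\textbf{Question:}& Is there a temporal $(s,z)$-separator with at most $k$ vertices?
\end{tabular}
\end{center}

Since the problem is NP-complete~\cite{KKK}, one restricts the \emph{underlying graph}, which has an edge wherever $\TG$ has a time-edge. Fluschnik et al.~\cite[Theorem~4.7]{FMNRZ} showed that, given a tree decomposition of this graph of width $w$, the problem can be solved in
\begin{equation}\label{eq:old}
O\big((\tau+2)^{w+2}\cdot w\cdot|V|\cdot|\TE|\big)
\end{equation}
time. They left open whether it is fixed-parameter tractable for $w$, for $k+w$, or for $k$ on planar underlying graphs. The first question is repeated in the survey~\cite{survey}. Zschoche et al.~\cite{ZFMN} left open the complexity on planar underlying graphs with constant $\tau$. We answer all four questions.

\paragraph{Our contributions.}
Let $N:=|V|+|\TE|+\tau$. Table~\ref{tab} gives an overview.
\begin{itemize}
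\item The problem is \Wone-hard for the sum of $k$, pathwidth, and feedback vertex number, even on planar underlying graphs. Under the Strong Exponential Time Hypothesis (SETH), no algorithm runs in $f(k)\cdot N^{w-5-\eps}$ time on such graphs of pathwidth $w$, for any fixed $w\ge7$ and $\eps>0$ (Theorem~\ref{thm:hard}). A routine sharpening of~\eqref{eq:old} gives $O(N^{w+2})$ time for fixed $w$ (Observation~\ref{obs:dp}).
\item Under SETH, the base $\tau+2$ is optimal for every fixed $\tau\ge2$ (Proposition~\ref{prop:base}). This is a short deduction from a theorem of Esmer et al.~\cite{EFMR}.
\item On planar underlying graphs the dependence on treewidth can be removed: the problem is solvable in $N^{2^{O(\tau)}}$ time (Theorem~\ref{thm:planar}). For fixed $\tau$ this is polynomial, whereas~\eqref{eq:old} gives $2^{O(\sqrt{|V|})}$. Unless $\textsf{FPT}=\Wone$, the degree of the polynomial must grow with $\tau$ (Proposition~\ref{prop:tau}).
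\end{itemize}

\begin{table}[t]
\centering
\caption{Complexity of \TS{}; $w$ is the treewidth of the underlying graph.}\label{tab}
\begin{tabular}{@{}llll@{}}\toprule
Underlying graph & Regime & Previously & This work\\\midrule
arbitrary & parameter $w$ or $k+w$ & in \textsf{XP} & \Wone-hard, even if planar\\
arbitrary & fixed $w$ & $N^{w+O(1)}$ & no $N^{w-5-\eps}$ (SETH)\\
arbitrary & fixed $\tau\ge2$ & $(\tau+2)^wN^{O(1)}$ & base is optimal (SETH)\\
planar & parameter $k$ & in \textsf{XP} & \Wone-hard\\
planar & fixed $\tau$ & open & polynomial time\\
planar & parameter $\tau$ & open & in \textsf{XP}, \Wone-hard\\\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
Zschoche et al.~\cite{ZFMN} proved NP-hardness for $\tau=2$, NP-hardness on planar graphs with unbounded $\tau$, and \Wone-hardness for $k$ on general graphs. They solved the planar case with constant $\tau$ for \emph{strict} temporal paths, which then have bounded length. Non-strict paths can be arbitrarily long. Maack et al.~\cite{MMNR} studied restricted layers. Harutyunyan et al.~\cite{HKP} introduced a variant with deadlines, which Dondi and Lafond~\cite{DL} proved NP-hard for pathwidth four. The related edge-deletion problem \textsc{Length-Bounded Cut} is \Wone-hard for pathwidth~\cite{DK,BHK}.

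We use several known ideas. Encoding a number by the position at which a path is cut is common in hardness proofs for cut problems (see, e.g.,~\cite{PW}). Our one-way links and vertex-replacing grids are similar to gadgets in~\cite{ZFMN}, and the grouping of variables in the SETH bound is standard~\cite{PaW}. Viewing a planar cut as a system of curves that are shortest in their topological class underlies the multicut algorithms of Klein and Marx~\cite{KM} and Colin de Verdi\`ere~\cite{CdV}. Analysing a dynamic program over triangles by winding numbers, so that self-overlaps do no harm, is an idea we take from Biedl et al.~\cite{BCFLR}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tw} treats treewidth and Section~\ref{sec:planar} treats planar graphs with few time steps; the two sections are independent. Section~\ref{sec:concl} lists what remains open.

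\section{Preliminaries}\label{sec:prelim}

We write $[n]:=\{1,\dots,n\}$ and $[a:b]:=\{a,\dots,b\}$.

\paragraph{Parameterized complexity.}
For width parameters, parameterized reductions, the Exponential Time Hypothesis (ETH), and SETH, we refer to~\cite{book}. \textsc{Multicolored Clique} with $\kappa$ classes and \textsc{Grid Tiling} on a $\kappa\times\kappa$ grid are \Wone-hard for $\kappa$, and under ETH neither has an $f(\kappa)n^{o(\kappa)}$-time algorithm~\cite{book}.

\paragraph{Temporal graphs.}
We denote the underlying graph by $\TG_\downarrow$ and the set of edges present at time $t$ by $E_t$. An edge present at all times is \emph{permanent}. We assume that $s$ and $z$ are not adjacent, and we abbreviate ``temporal $(s,z)$-separator'' to \emph{separator}. The following is a local form of the colorings used in~\cite{FMNRZ}.

\begin{lemma}\label{lem:label}
A set $S\subseteq V\setminus\{s,z\}$ is a separator if and only if there is a labeling $\lambda\colon V\setminus S\to[\tau+1]$ with $\lambda(s)=1$ and $\lambda(z)=\tau+1$ such that $\lambda(u)\le t\Leftrightarrow\lambda(v)\le t$ holds for every time-edge $(\{u,v\},t)$ of $\TG-S$.
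\end{lemma}
\begin{proof}
$\Rightarrow$: For $v\neq s$, let $\lambda(v)$ be the earliest time at which $v$ can be reached from $s$ in $\TG-S$, or $\tau+1$ if it cannot be reached.
$\Leftarrow$: By induction along the path, a temporal path from $s$ that arrives at $v$ at time $t$ satisfies $\lambda(v)\le t$. Hence $v\ne z$.
\end{proof}

\section{Underlying Graphs of Small Treewidth}\label{sec:tw}

We first record the upper bound against which we compare.

\begin{observation}\label{obs:dp}
Given a nice tree decomposition of $\TG_\downarrow-\{s,z\}$ of width $w\ge1$ with $O(w|V|)$ nodes, \TS{} is solvable in $O((\tau+2)^{w+1}w^2|V|+|\TE|)$ time.
\end{observation}
\begin{proof}
By Lemma~\ref{lem:label}, each vertex takes one of $\tau+2$ values (a label or ``deleted''), subject to one constraint per edge: the edge has no time label $t$ with $\min(\lambda(u),\lambda(v))\le t<\max(\lambda(u),\lambda(v))$. After computing prefix counts for the $O(w|V|)$ edges, a constraint can be tested in constant time. The standard dynamic program then needs $O(w(\tau+2)^{w+1})$ time per node.
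\end{proof}

\begin{proposition}\label{prop:base}
Let $\tau\ge2$ and $\eps>0$ be fixed. Unless SETH fails, \TS{} cannot be solved in $(\tau+2-\eps)^wN^{O(1)}$ time, given a tree decomposition of $\TG_\downarrow$ of width $w$.
\end{proposition}
\begin{proof}
Esmer et al.~\cite[Section~2.1]{EFMR} show that, under SETH, \textsc{Vertex Multiway Cut} with $c\ge3$ undeletable terminals has no $(c+1-\eps)^wn^{O(1)}$-time algorithm, given a tree decomposition of width $w$. Take an instance with $c=\tau+1$ pairwise non-adjacent terminals. Remove the terminals, make the remaining edges permanent, and add $s$ and $z$. For every neighbor $v$ of the $i$-th terminal, add $(\{s,v\},i)$ if $i\le\tau$, and add $(\{v,z\},i-1)$ if $i\ge2$. The conditions of Lemma~\ref{lem:label} now say that $\lambda$ is constant on components of $\TG_\downarrow-S-\{s,z\}$ and equals $i$ on the undeleted neighbors of the $i$-th terminal. Thus the separators are exactly the multiway cuts. The width grows by at most two.
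\end{proof}

We turn to unbounded $\tau$, which is the subject of the open questions.

\begin{theorem}\label{thm:hard}
The following hold for \TS{} on planar underlying graphs, even if a path decomposition of width $w$ is given.
\begin{enumerate}
\item[(i)] It is \Wone-hard for the sum of $k$, $w$, and the feedback vertex number.
\item[(ii)] Unless ETH fails, it cannot be solved in $f(k+w)\cdot N^{o(w+\sqrt k)}$ time for any computable $f$.
\item[(iii)] Unless SETH fails, it cannot be solved in $f(k)\cdot N^{w-5-\eps}$ time for any fixed $w\ge7$, any $\eps>0$, and any $f$.
\end{enumerate}
\end{theorem}

Arrival times can store large numbers, but they can only enforce inequalities, and in a planar graph only between neighboring gadgets. We overcome both obstacles with a conservation law. A fixed total is passed between adjacent registers. Any slack in an inequality loses part of the total, and the loss is detected at the end.

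\begin{definition}
A \emph{transfer system} has registers $0,\dots,m$, a total $T\ge1$, and operations $1,\dots,K$. Operation $c$ is given by $r_c\in[m]$ and sets $D_c,L_c,U_c\subseteq[0:T]$ with $D_c\ne\emptyset$. Executing it means moving some amount $d\in D_c$ from register $r_c$ to register $r_c-1$. Afterwards, the content of register $r_c-1$ must lie in $L_c$ and that of register $r_c$ in $U_c$. Initially, register $m$ holds $T$ and all others hold $0$. The system is \emph{feasible} if the operations can be executed in order so that register $0$ finally holds $T$.
\end{definition}

\begin{lemma}\label{lem:grid}
Given a transfer system with $|D_c|\le Y$ for all $c$, one can construct an equivalent instance of \TS{} with $k=K$ and $N\le(K+m)^{O(1)}YT$. Its underlying graph is planar, has feedback vertex number at most $2K(m+1)+2$, and comes with a path decomposition of width $m+4$. The construction takes $N$ steps up to polylogarithmic factors.
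\end{lemma}

\begin{proof}
We replace the membership conditions by rounding. Let $\lfloor x\rfloor_F:=\max(\{-1\}\cup\{u\in F\mid u\le x\})$. For $x\in[0:T]$ put
\[
f_c(x,d):=\lfloor x+d\rfloor_{L_c},\qquad g_c(x,d):=\lfloor x-d\rfloor_{U_c},
\]
and put $f_c(-1,d):=g_c(-1,d):=-1$. Both functions are non-decreasing in $x$. In $d$, the function $f_c$ is non-decreasing and $g_c$ is non-increasing. Any choice of amounts defines a \emph{rounded execution}, in which operation $c$ applies $f_c$ to register $r_c-1$ and $g_c$ to register $r_c$. Call the choice \emph{good} if register $0$ ends with $T$ and no register ends with $-1$. For a good choice, $-1$ never occurs. Hence the sum of the registers never increases, and so no rounding has any effect. It follows that the system is feasible if and only if there is a good choice.

\smallskip\noindent\emph{Construction.}
Take a grid with rows $0,\dots,m$, numbered upwards, and $2K$ columns. Columns $2c-1$ and $2c$ belong to operation $c$. Let $a_c,a_c'$ be their vertices in row $r_c-1$, and $b_c,b_c'$ their vertices in row $r_c$, each pair from left to right. Remove the four grid edges among these four vertices. The rows fall apart into paths, which we call \emph{pieces}. A piece stands for the content of a register between two operations that involve it.

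The time steps are listed as follows. For $r=0,\dots,m$ in turn, we take one step $\mu_r$ if $r\ge1$, and then, for each piece $P$ of row $r$ from left to right, $T+2$ steps $\theta_P(-1)<\dots<\theta_P(T)$. For $u\in P$ we write $\theta_u:=\theta_P$. A \emph{link} from $u$ to $v$ with departure $t$ and arrival $t'>t$ is a new vertex joined to $u$ at time $t$ and to $v$ at time $t'$. A temporal path can cross it only from $u$ to $v$.

All horizontal edges are permanent. Join $s$ to the leftmost vertex $u$ of every row at time $\theta_u(x)$, where $x$ is the initial content of the register. Join $z$ to the rightmost vertex $u$ of row $0$ at time $\theta_u(T-1)$, and to the rightmost vertex $u$ of every other row at time $\theta_u(-1)$. For each operation we add the following (Figure~\ref{fig}); we drop the index $c$ and write $D=\{d_1>\dots>d_y\}$.
\begin{enumerate}
\item A permanent path $a=v_0,v_1,\dots,v_y,v_{y+1}=b'$ with new inner vertices, called the \emph{switch}.
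\item At time $\mu_r$: the remaining vertical edges of the two columns, edges from $s$ to their bottom vertices, edges from their top vertices to $z$, and the edges $\{a',v_1\}$ and $\{v_y,b\}$.
\item For all $i\in[y]$ and $x\in[-1:T]$, a link from $v_{i-1}$ to $a'$ with departure $\theta_a(x)$ and arrival $\theta_{a'}(f(x,d_i))$.
\item For all $i\in[y]$ and $x\in[-1:T]$, a link from $b$ to $v_{i+1}$ with departure $\theta_b(x)$ and arrival $\theta_{b'}(g(x,d_i))$.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt},>=stealth]
\node[v,label=below left:$a$] (v0) at (0,0){};
\node[v,label=below right:$a'$] (a) at (4.8,0){};
\node[v,label=above left:$b$] (b) at (0,2.8){};
\node[v,label=above right:$b'$] (v4) at (4.8,2.8){};
\node[v,label=above:$v_1$] (v1) at (1.2,.7){};
\node[v,label=above:$v_2$] (v2) at (2.4,1.4){};
\node[v,label=below:$v_3$] (v3) at (3.6,2.1){};
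\draw[very thick] (-1.2,0)--(v0)--(v1)--(v2)--(v3)--(v4)--(6,2.8) (a)--(6,0) (b)--(-1.2,2.8);
\foreach \i in {0,1,2}{\draw[->] (v\i)--(a);}
\foreach \i in {2,3,4}{\draw[->] (b)--(v\i);}
\draw[dashed] (v0)--(0,-.8) (a)--(4.8,-.8) (b)--(0,3.6) (v4)--(4.8,3.6);
\draw[dashed] (v1) to[bend right=9] (a);
\draw[dashed] (v3) to[bend right=9] (b);
\end{tikzpicture}
\caption{An operation with three amounts. Thick edges are permanent, dashed edges are present at time $\mu_r$, and each arrow stands for $T+2$ parallel links.}\label{fig}
\end{figure}

\smallskip\noindent\emph{Structure.}
Each switch is drawn as a diagonal of its square, with the connections to $a'$ below it and those to $b$ above it. The vertex $s$ is adjacent only to the left and bottom sides of the grid, and $z$ only to the right and top sides. So the graph is planar. Deleting the grid vertices, $s$, and $z$ leaves a forest. There are $O((K+m)T)$ time steps, $O(K(m+Y))$ permanent edges, and $O(KYT)$ links, which gives the size bound.

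For the path decomposition, keep $s$, $z$, and one vertex per row in the bag, and advance column by column. To pass a switch, keep $s$, $z$, the $m-1$ vertices of the other rows, $a'$, $b$, and the current vertex $v_i$. One more slot serves for the link vertices at $v_i$, one at a time, and then for $v_{i+1}$. Bags have at most $m+5$ vertices.

\smallskip\noindent\emph{Correctness.}
We identify the amount $d_j$ with the vertex $v_j$. Given a choice of amounts, let $x_u$ be the content, in the rounded execution, that belongs to the piece containing $u$.

$\Rightarrow$: Take a good choice, and let $S$ consist of the $K$ chosen vertices. Put $\lambda(s):=1$, $\lambda(z):=\tau+1$, and $\lambda(u):=\theta_u(x_u)$ for grid vertices $u$. In a switch with $v_j\in S$, put $\lambda(v_i):=\lambda(a)$ for $i<j$ and $\lambda(v_i):=\lambda(b')$ for $i>j$. We show by induction along the path that no temporal path from $s$ in $\TG-S$ reaches a labeled vertex $u$ before time $\lambda(u)$.

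The ends of a permanent edge have equal labels. The ends of an edge from item~2 have labels on the same side of $\mu_r$. An edge from $s$ to the left side arrives at $u$ at time $\lambda(u)$. An edge from the right side to $z$ is too early to be used, because the choice is good. A link from item~3 can be used only if $i\le j$ and $x\ge x_a$, and then $f(x,d_i)\ge f(x_a,d_j)=x_{a'}$. A link from item~4 can be used only if $x\ge x_b$. If $i+1<j$, it arrives after $\mu_r>\lambda(v_{i+1})$. Otherwise $i\ge j$, and $g(x,d_i)\ge g(x_b,d_j)=x_{b'}$. Hence $z$ is not reached.

$\Leftarrow$: Let $S$ be a separator with $|S|\le K$. Each operation has two temporal $(s,z)$-paths at time $\mu_r$, one through each of its columns, whose common inner vertices are exactly $v_1,\dots,v_y$. Paths of different operations are internally disjoint. Thus $S$ consists of one vertex $v_j$, $j\in[y]$, per operation, and so it defines a choice of amounts. By induction from left to right, every grid vertex $u$ is reached by time $\theta_u(x_u)$. Indeed, from $a$ we walk to $v_{j-1}$ and take the link with $i=j$ and $x=x_a$. From $b$ we take the link with $i=j$ and $x=x_b$, and walk from $v_{j+1}$ to $b'$. Since $z$ is not reached, the choice is good.
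\end{proof}

Next we encode constraints. An instance of \textsc{Compatible Choice} consists of relations $R_{i,e}\subseteq[0:M-1]\times[0:Y-1]$ for $i\in[\ell]$ and $e\in[h]$, where $Y\ge2$. It asks for numbers $x_1,\dots,x_\ell$ and $y_1,\dots,y_h$ with $(x_i,y_e)\in R_{i,e}$ for all $i$ and $e$.

\begin{lemma}\label{lem:choice}
Every instance of \textsc{Compatible Choice} is equivalent to a transfer system with $m=\ell+1$, $T=(\ell M+h)Y$, $|D_c|\le Y$, and $K=2mB+\ell+hm$, where $B$ is the number of base-$Y$ digits of $T$.
\end{lemma}
\begin{proof}
Sets $L_c$ and $U_c$ that we do not specify equal $[0:T]$. A \emph{free phase} has, for $r=m,\dots,1$ and $j=0,\dots,B-1$, an operation at register $r$ whose amounts are those of $0,Y^j,\dots,(Y-1)Y^j$ that do not exceed $T$. It allows us to move any available amount from register $m$ to $m-1$, then from $m-1$ to $m-2$, and so on.

The system starts with a free phase. Then $\ell$ operations with the single amount $0$ require each register $i\in[\ell]$ to hold a value $x_iY$ with $x_i\in[0:M-1]$. Next, for each $e\in[h]$, there are operations at the registers $m,\dots,1$, each with amount set $[0:Y-1]$. After receiving, register $i\in[\ell]$ must hold a value in $\{xY+y\mid(x,y)\in R_{i,e}\}$. After giving, it must hold a multiple of $Y$. The system ends with a second free phase.

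In the operations for $e$, each register $i\in[\ell]$ must pass on exactly what it receives. So one amount $y_e$ travels from register $m$ to register $0$, the numbers $x_i$ are unchanged, and $(x_i,y_e)\in R_{i,e}$ for all $i$. Conversely, given a solution, the first free phase can place $x_iY$ in register $i$ and leave at least $hY$ in register $m$. This suffices to send all $y_e$, and the last phase moves everything to register $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) and (ii). Take a \textsc{Multicolored Clique} instance with $\kappa\ge2$ classes of $n\ge\kappa$ vertices each. Put $\ell=h=\kappa$ and $M=Y=n$. Let $R_{i,i}$ be equality, and for $i\ne e$ let $R_{i,e}$ be adjacency between classes $i$ and $e$. Then $B\le4$. Lemmas~\ref{lem:grid} and~\ref{lem:choice} give in polynomial time an equivalent instance with $k=O(\kappa^2)$, $w=\kappa+5$, and feedback vertex number $O(\kappa^3)$.

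(iii). Put $\ell:=w-5\ge2$ and assume $\eps\le1$. Take a $d$-CNF formula with $n$ variables and let $b:=\lceil2d\ell/\eps\rceil$. After padding, split the variables into $\ell$ groups of $b$ blocks, all blocks of equal size. The number $x_i$ encodes an assignment to group $i$, so $M=2^{n/\ell}$. There is an index $e$ for every set of $d$ blocks, and $y_e$ encodes an assignment to these blocks, so $Y=M^{d/b}$. Let $(x,y)\in R_{i,e}$ if $y$ satisfies all clauses contained in the blocks of $e$ and agrees with $x$ on their common blocks. This instance is solvable if and only if the formula is satisfiable.

The numbers $h$, $B$, and $k=K$ are bounded in terms of $d$, $\ell$, and $\eps$. The resulting temporal graph has a path decomposition of width $w$ and size $N=O(MY^2)=O(M^{1+\eps/\ell})$. An $f(k)N^{\ell-\eps}$-time algorithm would therefore decide the formula in $2^{(1-\eps^2/\ell^2)n}n^{O(1)}$ time. The saving does not depend on $d$, contradicting SETH.
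\end{proof}

\section{Planar Underlying Graphs}\label{sec:planar}

The hard planar instances above have many time steps. We now show that this is unavoidable.

\begin{theorem}\label{thm:planar}
On planar underlying graphs, \TS{} is solvable in $N^{2^{O(\tau)}}$ time.
\end{theorem}

It matters that $s$ and $z$ are part of the planar graph. Subdivide every edge of a planar \textsc{Vertex Cover} instance twice, color the result properly with three colors, and join each vertex to a terminal for its color. The multiway cuts are then the vertex covers. So the reduction in Proposition~\ref{prop:base} shows NP-hardness for $\tau=2$ when only $\TG_\downarrow-\{s,z\}$ is planar.

A separator will correspond to $\tau$ nested cycles, which we trace simultaneously. The difficulty is that a dynamic program cannot remember enough of the cycles to keep them nested. We cut the ring between two consecutive cycles into \emph{bricks}, whose shape certifies nestedness locally. The main step is to compute a polynomial-size family of walks that contains the sides of all bricks of an optimal solution. We assume $\tau\ge2$ and $|V|\ge4$; for $\tau=1$ the problem is a minimum cut problem.

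\paragraph{Nested cycles.}
Extend $\TG_\downarrow$ to a plane triangulation and take its barycentric subdivision. This adds a midpoint $m_e$ on each edge $e$ and a vertex in each face. Deleting $s$ and $z$ yields a connected plane graph $H$, in which the triangles at $s$ and at $z$ have merged into two faces $f_s\neq f_z$. Draw $H$ with straight edges so that $f_z$ is unbounded and no three vertices are collinear. An edge of $H$ is \emph{$t$-admissible} if it is not incident with any $m_e$, $e\in E_t$.

A \emph{cut system} $\A$ is a chain $A_1\subseteq\dots\subseteq A_\tau$ of sets of faces of $H$ with $f_s\in A_1$ and $f_z\notin A_\tau$, such that the boundary $\partial A_t$ consists of $t$-admissible edges. Let $S(\A)$ be the set of vertices of $V$ that lie on some $\partial A_t$.

\begin{lemma}\label{lem:cut}
For every cut system $\A$, the set $S(\A)$ is a separator. Every separator contains such a set.
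\end{lemma}
\begin{proof}
Say that $v\in V\setminus S(\A)$ is inside $A_t$ if its incident faces are; for $s$ and $z$ use $f_s$ and $f_z$. For $e\in E_t$, all faces at $m_e$ are on the same side of $\partial A_t$. So if neither end of $e$ is in $S(\A)$, both ends are on the same side. Thus every vertex that is reached by time $t$ in $\TG-S(\A)$ is inside $A_t$, and $z$ is not reached.

Conversely, let $S$ be a separator. Each triangle of the subdivision contains one vertex $v\in V$ and one midpoint $m_{\{u,v\}}$. Its \emph{owner} is $v$ if $v\notin S$, and $u$ otherwise. Let $A_t$ consist of the triangles whose owner is $s$ or is reached from $s$ by time $t$ in $\TG-S$. The triangles at a vertex $v\notin S$ have the same owner. For $e\in E_t$, the four triangles at $m_e$ are all in $A_t$ or all outside. Hence $\A$ is a cut system with $S(\A)\subseteq S$.
\end{proof}

Give the pairs $(t,e)\in[\tau]\times E(H)$ distinct weights $\eps(t,e)\in\{2^{-1},2^{-2},\dots\}$ of polynomial bit length. The \emph{weight} of a cut system is $|S(\A)|+\sum_t\sum_{e\in\partial A_t}\eps(t,e)$. Different cut systems have different weights. From now on, $\A$ is the unique cut system of minimum weight. By Lemma~\ref{lem:cut}, $S(\A)$ is a minimum separator.

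Replacing every $A_t$ by its component containing $f_s$ in the dual graph preserves the chain and can only remove boundary edges. The same holds for replacing every complement by its component containing $f_z$. So $A_t$ and its complement are connected, and $\partial A_t$ is a cycle $C_t$. We orient it counterclockwise.

A \emph{polygonal walk} joins vertices of $H$ by straight segments, which need not be edges. The segments between all pairs of vertices cut the plane into \emph{cells}, and we regard faces as sets of cells. For a closed polygonal walk $W$, let $\omega(W)$ assign to each cell its winding number. This function is linear in $W$, viewed as a formal sum of oriented segments. For example, $\omega(C_t)=\one_{A_t}$.

\paragraph{Bricks.}
Let $P$ and $Q$ be walks in $H$, possibly without edges. Call the segment between their first vertices and the segment between their last vertices the \emph{rungs} of $(P,Q)$. Let $\omega(P,Q)$ be the winding function of the closed walk that follows the first rung from $P$ to $Q$, then $Q$, then the second rung, and then $P$ backwards. The pair $(P,Q)$ is a \emph{brick} with \emph{sides} $P$ and $Q$ if $\omega(P,Q)\ge0$.

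\begin{lemma}\label{lem:bricks}
For $t\in[\tau-1]$, the cycles $C_t$ and $C_{t+1}$ can be split into cyclically consecutive walks $P_1,\dots,P_g$ and $Q_1,\dots,Q_g$, with $P_j$ or $Q_j$ containing an edge for each $j$, such that the following hold.
\begin{enumerate}
\item[(a)] Each $(P_j,Q_j)$ is a brick, and $\sum_j\omega(P_j,Q_j)=\one_{A_{t+1}\setminus A_t}$.
\item[(b)] Each common vertex of $C_t$ and $C_{t+1}$ is the first vertex of both $P_j$ and $Q_j$ for some $j$.
\item[(c)] There are polygonal walks $\bar P_j$ (the \emph{ceiling}) and $\bar Q_j$ (the \emph{floor}), each with at most three segments and with the same ends as $P_j$ and $Q_j$, respectively, such that $\omega(\bar P_j-P_j)$ and $\omega(Q_j-\bar Q_j)$ are indicator functions of subsets of $A_{t+1}\setminus A_t$.
\item[(d)] No rung, floor, or ceiling properly crosses an edge of any of $C_1,\dots,C_\tau$.
\end{enumerate}
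\end{lemma}
\begin{proof}
Extend $C_t\cup C_{t+1}$ to a straight-line triangulation of its vertex set, and start with $D:=C_t$ and $D':=C_{t+1}$. Suppose that an edge in the open region between $D$ and $D'$ joins two vertices of the same cycle. Then substitute it for one of the two arcs of that cycle, choosing the arc so that $D$ grows or $D'$ shrinks while the cycles remain nested. Repeat this as long as possible. Common vertices of $C_t$ and $C_{t+1}$ stay on both cycles. Each edge of $D$ or $D'$ either is an original edge or bounds, together with the arc it replaces, a \emph{pocket} inside $A_{t+1}\setminus A_t$. These pockets are disjoint.

In the end, every edge in the open region joins a vertex only on $D$ to a vertex only on $D'$. These edges and the common vertices cut the closed region into a cyclic sequence of triangles and common edges. Let $\bar P_j$ and $\bar Q_j$ be the parts of $D$ and $D'$ on the $j$-th of them, and let $P_j$ and $Q_j$ be the corresponding arcs of $C_t$ and $C_{t+1}$. Then $\omega(P_j,Q_j)$ is the indicator function of the $j$-th triangle (if any) together with its pockets. This gives (a)--(c). All segments used lie in the closed region between $C_t$ and $C_{t+1}$, which gives (d).
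\end{proof}

\paragraph{The sweep.}
Put a token $t$ on each $C_t$. We fix a periodic sequence of token positions, indexed by $\mathbb Z$ and called the \emph{sweep}. Each step moves one token forward along one edge, and each token makes one round per period. For each $t\in[\tau-1]$ we require a periodic set $J_t\subseteq\mathbb Z$ such that, between consecutive indices of $J_t$, tokens $t$ and $t+1$ traverse the two sides of the next brick from Lemma~\ref{lem:bricks}. To obtain such a sweep, schedule token $1$ first. Then, for $t=1,2,\dots$, insert the moves of token $t+1$ so that the order $P_1,Q_1,P_2,Q_2,\dots$ is respected.

A closed interval between consecutive indices of $J_t$ is a \emph{$t$-interval}. By convention, $\mathbb Z$ is the only $0$-interval and the only $\tau$-interval. Let $C_t[I]$ be the walk of token $t$ during an interval $I$.

The cycles through a vertex have consecutive indices, by nestedness. By Lemma~\ref{lem:bricks}(b), two consecutive ones among the corresponding tokens occupy the vertex at a common index. This yields:
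\begin{itemize}
\item[(O)] For $p\le q$ and any vertex $v$, the indices at which one of the tokens $p,\dots,q$ occupies $v$ form, modulo the period, a cyclic interval (possibly empty).
\end{itemize}

\paragraph{Runs.}
We describe a search space that does not depend on $\A$. Fix $p\le q$. A \emph{state} places tokens $p,\dots,q$ on vertices of $H$. For each $t\in[p:q-1]$, it also specifies a brick with one marked position on each side. The marks lie at the vertices of tokens $t$ and $t+1$, respectively. There are two kinds of transitions.
\begin{itemize}
\item A token $t$ \emph{moves} along a $t$-admissible edge. This must be the next edge on each of the at most two sides on which the token has a mark, and these marks advance.
\item A brick whose two marks are at the ends of its sides is \emph{replaced} by any brick whose sides start at these two vertices. The new marks are at the start.
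\end{itemize}
A \emph{run} is a sequence of transitions. It is \emph{closed} if it ends in its first state, and it is \emph{over} a family $\F$ if all sides of its bricks lie in $\F$. Every finite section of the sweep, restricted to tokens $p,\dots,q$, is a run. In a closed run the tokens trace closed walks $W_p,\dots,W_q$. The rungs of consecutive bricks cancel, so $\omega(W_{t+1})-\omega(W_t)$ is a sum of winding functions of bricks. Therefore
\begin{equation}\label{eq:nested}
\omega(W_p)\le\omega(W_{p+1})\le\dots\le\omega(W_q).
\end{equation}

Moving token $t$ along $e$ to $v$ costs $\eps(t,e)$. It costs $1$ more if $v\in V$ and $v$ is occupied neither in the first state nor just before the move. Let $X(R)$ be the set of vertices of $V$ occupied during a run $R$, and let $X_0(R)$ be the set of those occupied in its first state. Then
\begin{equation}\label{eq:cost}
\cost(R)\ \ge\ |X(R)|-|X_0(R)|+\sum_{\text{moves }(t,e)\text{ of }R}\eps(t,e).
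\end{equation}
By (O), equality holds for sections of the sweep that are no longer than one period.

\paragraph{Finding the sides of the bricks.}
The following lemma is the core of the algorithm. A floor shields the cycles above it from those below it, and a ceiling does the converse. Between a floor and a ceiling, the solution turns out to be a cheapest run with few prescribed data.

\begin{lemma}\label{lem:key}
For each $r\in[\tau-1]$, one can compute in $N^{2^{O(r)}}$ time a family $\F_r$ of walks in $H$ with the following property. If $1\le p\le q\le\tau$ with $q-p+1\le r$, and $I$ is contained in both a $(p-1)$-interval and a $q$-interval, then $C_t[I]\in\F_r$ for all $t\in[p:q]$.
\end{lemma}

\begin{proof}
We use induction on $r$, starting from the family $\F_0$ of one-vertex walks. The family $\F_r$ will contain $\F_{r-1}$ and be closed under subwalks and reversal. Walks with more than $|E(H)|$ edges are discarded. Let $q-p+1=r$, let $L$ be a $(p-1)$-interval, and let $L'$ be a $q$-interval. It suffices to capture the walks $C_t[L\cap L']$. Since $r<\tau$, at least one of $L$ and $L'$ is finite, and a finite one is no longer than a period. The induction hypothesis gives:
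\begin{itemize}
\item[(H)] Let $I$ be contained in a $u$-interval, where $p\le u<q$. If $I\subseteq L$, then $C_t[I]\in\F_{u-p+1}$ for $t\in[p:u]$. If $I\subseteq L'$, then $C_t[I]\in\F_{q-u}$ for $t\in[u+1:q]$.
\end{itemize}

\smallskip\noindent\emph{Step 1: Trimming.}
Put $I_p:=L$, and for $u=p,\dots,q-1$ let $I_{u+1}$ be the smallest interval containing $I_u\cap J_u$. Likewise, put $I'_q:=L'$, and for $u=q-1,\dots,p$ let $I'_u$ be the smallest interval containing $I'_{u+1}\cap J_u$. Each of these steps cuts off at most two intervals, which we take to be closed and call \emph{margins}. Each of them lies in a $u$-interval. Let $I^*:=I_q\cap I'_p$. By (H), the walk $C_t[L\cap L']$ is a concatenation of $C_t[I^*]$ and of $O(1)$ walks from each $\F_j$, $j<r$.

It remains to capture $W_t:=C_t[I^*]$ when $I^*=[\alpha,\beta]$ with $\alpha<\beta$. Let $R$ be the run given by the sweep on $I^*$, using only bricks whose intervals contain a step of $I^*$. For $p\le u<q$, every such $u$-interval lies in $I_{u+1}\cap I'_u\subseteq L\cap L'$. By (H), the sides of its brick lie in $\F_{u-p+1}$ and $\F_{q-u}$. In particular, $R$ is over $\F_{r-1}$.

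\smallskip\noindent\emph{Step 2: Two barriers.}
Suppose that $p>1$. Let $K_p$ be the floor of the brick of $L$, and define the set $U_p$ by $\one_{U_p}=\omega(C_p[L]-K_p)$. Obtain $U_{u+1}$ from $U_u$ by adding the regions of the bricks of all $u$-intervals in $I_{u+1}$. Obtain $K_{u+1}$ from $K_u$ by extending it at both ends, first along $C_u$ over the margin and then along the rung at that end of $I_{u+1}$. By induction,
\[
\one_{U_t}=\omega(C_t[I_t]-K_t)\qquad\text{for }t\in[p:q].
\]
Put $U:=U_q$ and $K:=K_q$. Then $U\cap A_t=U_t$ and $U\cap A_{p-1}=\emptyset$. The \emph{barrier} $K$ is a single polygonal walk. By (H), it consists of $O(r)$ segments and at most two walks from each $\F_j$, $j<r$. If $p=1$, put $U:=A_q$ and $K:=\emptyset$.

Symmetrically, if $q<\tau$, start from the ceiling of the brick of $L'$ and work inwards along the intervals $I'_u$. This gives a set $U'\subseteq A_{q+1}$ and a barrier $K'=K'_p$ with $\one_{U'\setminus A_t}=\omega(K'_t-C_t[I'_t])$, where $K'_t$ is a subwalk of $K'$. If $q=\tau$, let $U'$ be the complement of $A_p$ and put $K':=\emptyset$.

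Let $t\in[p:q]$, and let $x$ and $y$ be the cells on the two sides of a piece of a segment that does not lie on $K\cup K'$. The formulas above show:
\begin{itemize}
\item[(B1)] If $x,y\in A_t$, then $x\in U\Leftrightarrow y\in U$. If $x,y\notin A_t$, then $x\in U'\Leftrightarrow y\in U'$.
\item[(B2)] If the piece lies on $W_t$ and $x\in A_t$, then $x\in U$ and $y\in U'$.
\end{itemize}

Let $Z$ be the set of the at most $2r$ vertices occupied by tokens $p,\dots,q$ at index $\alpha$ or $\beta$. Call an index \emph{external} if it is not congruent, modulo the period, to an index strictly between $\alpha$ and $\beta$. From (O) we get:
\begin{itemize}
\item[(Z)] A vertex of some $W_t$ that is also occupied by one of the tokens $p,\dots,q$ at an external index belongs to $Z$.
\end{itemize}
A \emph{contact edge} is an edge of $H$ that has a point in common with $K\cup K'$. By Lemma~\ref{lem:bricks}(d) and general position, a contact edge on $W_t$ shares an end with a segment of $K\cup K'$. Apart from the at most eight vertices of the floor and the ceiling, every vertex of $K\cup K'$ is occupied by one of the tokens $p,\dots,q$ at an external index. By (Z), each $W_t$ has at most $4r+16$ contact edges.

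\smallskip\noindent\emph{Step 3: The candidates.}
Choose a reference cell in $f_s$ and, for each nonempty barrier, a reference cell touching it. From each reference cell, draw a ray that avoids all vertices. The \emph{signature} of a run records, for each token, the list of directed contact edges that it traverses and its signed number of crossings with each ray.

The algorithm tries all possibilities for $p$, $K$, $K'$, the first and last state of $R$, and the signature of $R$. For each of them it computes a cheapest run $R'$ over $\F_{r-1}$ with these data. This is a shortest path computation in the graph of states, extended by the partial signature. Crossing counters are confined to absolute value at most $|E(H)|$. The algorithm keeps the walks $W'_p,\dots,W'_q$ traced in $R'$. For the correct guess, $R$ is one of the competing runs, so $\cost(R')\le\cost(R)$. We show that $R'$ then recovers every $W_t$.

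\smallskip\noindent\emph{Step 4: Exchange.}
Let $\delta_t:=\omega(W'_t-W_t)$. Since the signatures agree, $\delta_t$ vanishes on the reference cells, and the contact edges cancel in $W'_t-W_t$. Each barrier is connected, so $\delta_t$ vanishes on all cells touching $K\cup K'$. It also vanishes on $f_s$ and $f_z$. Substitute $R'$ for $R$ in the closed run formed by one period of the sweep. Then~\eqref{eq:nested} gives
\begin{equation}\label{eq:delta}
\one_{A_t}+\delta_t\le\one_{A_{t+1}}+\delta_{t+1}\qquad\text{for }p\le t<q.
\end{equation}
The new walks may cross other parts of the solution, so we apply the change only inside $U$ and $U'$. For $t\in[p:q]$ put
\[
A'_t:=\big(A_t\setminus\{x\in U\mid\delta_t(x)<0\}\big)\cup\{x\in U'\mid\delta_t(x)>0\},
\]
and put $A'_t:=A_t$ for all other $t$.

These sets form a chain. If $p>1$, then $A_{p-1}\subseteq A'_p$ because $U\cap A_{p-1}=\emptyset$. If $q<\tau$, then $A'_q\subseteq A_{q+1}$ because $U'\subseteq A_{q+1}$. Now let $p\le t<q$ and $x\in A'_t$. If $x\notin A_{t+1}\setminus A_t$, then $\delta_t(x)\le\delta_{t+1}(x)$ by~\eqref{eq:delta}, and hence $x\in A'_{t+1}$. Otherwise $\delta_t(x)\ge1$, so $\delta_{t+1}(x)\ge0$ by~\eqref{eq:delta}, and again $x\in A'_{t+1}$.

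Next we claim that, for $t\in[p:q]$,
\begin{equation}\label{eq:bd}
\partial A'_t\subseteq E(W'_t)\cup\big(E(C_t)\setminus E(W_t)\big).
\end{equation}
Consider a piece of a segment that lies on none of these edges, with cells $x$ and $y$ on its sides. We show that $A'_t$ contains both cells or neither.
\begin{itemize}
\item Suppose that the piece is not on $W_t$. Then $\delta_t(x)=\delta_t(y)$, and $A_t$ contains both cells or neither. If the piece lies on $K\cup K'$, then $\delta_t(x)=0$ and neither cell changes. Otherwise (B1) applies.
\item Suppose that the piece is on $W_t$, with $x\in A_t$. Then $\delta_t(y)=\delta_t(x)+1$. The piece is not on $K\cup K'$, since all contact edges of $W_t$ lie on $W'_t$. So $x\in U$ and $y\in U'$ by (B2). If $\delta_t(x)<0$, neither cell is in $A'_t$. Otherwise both are.
\end{itemize}
This proves~\eqref{eq:bd}. Thus the sets $A'_t$ are unions of faces and form a cut system $\A'$.

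To compare weights, let $v\in X(R)\setminus Z$. By (Z), $v$ is on no edge of $E(C_t)\setminus E(W_t)$ with $t\in[p:q]$. It is also not on $C_t$ for any $t<p$. Otherwise it would be a common vertex of $C_{p-1}$ and $C_p$, so token $p$ would occupy it at an index of $J_{p-1}$, and all these indices are external. The case $t>q$ is symmetric. Since $Z\cap V\subseteq X(R')$, we obtain
\[
S(\A')\subseteq\big(S(\A)\setminus X(R)\big)\cup X(R').
\]
Now use~\eqref{eq:bd}, inequality~\eqref{eq:cost} for $R'$, and equality in~\eqref{eq:cost} for $R$. The weight of $\A'$ exceeds that of $\A$ by at most $\cost(R')-\cost(R)\le0$. By uniqueness, $\A'=\A$. Then~\eqref{eq:bd} gives $E(W_t)\subseteq E(W'_t)$ for all $t\in[p:q]$, and hence $X(R)\subseteq X(R')$. As $\cost(R')\le\cost(R)$, each $W'_t$ uses every edge of $W_t$ exactly once and no other edge. So $W'_t=W_t$, up to orientation if $W_t$ is the whole cycle.

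\smallskip\noindent\emph{Step 5: Counting.}
Let $\F_r$ consist of $\F_{r-1}$ and all concatenations as in Step~1 formed with the walks kept in Step~3, together with their subwalks and reversals. A new member is determined by $O(1)$ walks from each $\F_j$, $j<r$, and $O(r^2\log N)$ further bits. Hence $\varphi_r:=\log_N|\F_r|$ satisfies $\varphi_r\le O(r^2)+O(1)\cdot\sum_{j<r}\varphi_j$, which gives $\varphi_r=2^{O(r)}$. Each shortest path computation takes time polynomial in $|\F_{r-1}|^{r}N^{r^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Compute $\F:=\F_{\tau-1}$. For a $t$-interval $I$ with $t\in[\tau-1]$, apply Lemma~\ref{lem:key} with $(p,q)=(1,t)$ and with $(p,q)=(t+1,\tau)$. It shows that $C_t[I]$ and $C_{t+1}[I]$ lie in $\F$. Thus one period of the sweep is a closed run over $\F$ for the tokens $1,\dots,\tau$.

Minimize $\cost(R)+|X_0(R)|$ over the closed runs $R$ over $\F$ in which token $1$ has winding number one around $f_s$. To do so, try all first states and compute shortest paths with one crossing counter, bounded as in Step~3. This takes $N^{2^{O(\tau)}}$ time. The sweep attains the weight of $\A$. Conversely, let such a run trace the walks $W_1,\dots,W_\tau$. By~\eqref{eq:nested}, the sets $\{x\mid\omega(W_t)(x)\ge1\}$ form a cut system. By~\eqref{eq:cost}, its weight is at most $\cost(R)+|X_0(R)|$. So an optimal run yields $\A$, and with it a minimum separator.
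\end{proof}

\paragraph{The exponent depends on $\tau$.}
We finish with a lower bound that builds on Marx's gadgets for planar multiway cut.

\begin{proposition}\label{prop:tau}
On planar underlying graphs, \TS{} is \Wone-hard for $\tau$. Unless ETH fails, it cannot be solved in $f(\tau)N^{o(\sqrt\tau)}$ time.
\end{proposition}
\begin{proof}
We use the following result of Marx~\cite{Marx}; see also~\cite{CCMM}. For every nonempty $\Sigma\subseteq[\Delta]^2$, one can construct in polynomial time an integer $D$ and a plane multigraph in a square. It meets the boundary exactly in the four corners and in $\Delta+1$ further vertices on each side. An edge set \emph{represents} $(i,j)$ if its removal leaves four components, one per corner, as follows. On the left and on the right side, the top $i$ vertices are with the upper corner and the others with the lower corner. On the top and on the bottom side, the leftmost $j$ vertices are with the left corner and the others with the right corner. Every edge set that pairwise separates the corners has at least $D$ edges, and those with exactly $D$ edges represent a pair in $\Sigma$. Every pair in $\Sigma$ is represented by such a set.

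Given a \textsc{Grid Tiling} instance, glue the squares of its $\kappa^2$ sets into a grid, and let $W$ be the sum of their numbers $D$. The $h:=(\kappa+1)^2$ corners can be pairwise separated by $W$ edges if and only if the instance is solvable. In that case there is such a cut in which every vertex on a side stays connected to an end of that side.

Number the corners $y_1,\dots,y_h$ along a snake through the grid. Put $s:=y_1$, $z:=y_h$, and $\tau:=h-1$, and make all edges permanent. Along the side from $y_i$ to $y_{i+1}$, join consecutive vertices by $W+1$ new parallel edges. They are present at those of the times $i-1$ and $i+1$ that lie in $[\tau]$.

First consider deleting $W$ edges, for which Lemma~\ref{lem:label} holds with the same proof. The new paths survive. They force $\lambda(y_i)\le i$ by induction from $s$, and $\lambda(y_i)\ge i$ by induction from $z$. So the corners have distinct labels, and the deleted edges pairwise separate them in the original graph. Conversely, take a cut as above and give the component of $y_i$ the label $i$. The new edges between $y_i$ and $y_{i+1}$ have both labels in $\{i,i+1\}$, so this labeling is valid.

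To pass to vertex deletion, put $k:=W$ and subdivide every edge, both halves inheriting its time labels. Replace each old vertex other than $s$ and $z$, say of degree $g$, by a permanent $g\times g$ grid. Attach its $g$ edges to the top row in their cyclic order. Deleting an edge now amounts to deleting its subdivision vertex. Deleting grid vertices gives no advantage. If at least $g$ vertices of a grid are deleted, delete its $g$ subdivision vertices instead. Otherwise some row is intact and connects all intact columns, so we may instead delete the subdivision vertices at the damaged columns. The graph is planar and $\tau=O(\kappa^2)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For \TS{}, the dynamic program over tree decompositions is essentially optimal under SETH, both for fixed $\tau\ge2$ and for fixed treewidth. A small separator and a planar embedding do not help in the second regime. In the first regime, planarity makes the problem polynomial-time solvable.

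Three gaps remain. For fixed treewidth $w$, we locate the optimal exponent only between $w-5$ and $w+2$. For planar graphs, the exponent $2^{O(\tau)}$ is far above the lower bound $\Omega(\sqrt\tau)$, and we do not know whether an exponent polynomial in $\tau$ is possible. Finally, Theorem~\ref{thm:hard} leaves room for an $f(k)N^{O(\sqrt k)}$-time algorithm on planar graphs.

\end{document}
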